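# A direct proof of the Flandoli–Zanco theorem on path-dependent Kolmogorov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli and Zanco proved that the Feynman–Kac formula of a path-dependent SDE with $C^{2,\alpha}_b$ data gives a classical solution of the Kolmogorov equation on the space of continuous paths. They solve the equation in $L^p$ and then pass to the limit along smoothed coefficients. We give a short proof that stays in the supremum norm. It uses no approximation of the coefficients and no Itô formula, and it does not need their hypothesis of one-jump continuity. The main tool is an exact formula for the mean of a bounded bilinear form evaluated on a Brownian path.

## 1. Introduction

Consider the equation in $\mathbb R^d$
$$dX(t)=B(t,X_t)\,dt+\sigma\,dW(t),\tag{1.1}$$
where $W$ is a Brownian motion, $\sigma$ is a constant matrix and the drift depends on the past trajectory $X_t$. We ask whether the expectation of a smooth functional of $X$ solves a backward Kolmogorov equation in the initial time and the initial path.

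Such equations can be written with the derivatives of Dupire (2009) and Cont and Fournié (2013); see Peng and Wang (2016). Flandoli and Zanco (2016), cited below as [FZ], use Fréchet derivatives on the Banach space of càdlàg paths. Their main result, Theorem 5.4, gives a classical solution when the drift is only measurable in time.

Masiero, Orrieri, Tessitore and Zanco (2021) extend that result to semilinear equations. They too pass through a space of integrable paths and assume one-jump continuity. Related Itô formulas are proved by Flandoli, Russo and Zanco (2018), who deduce uniqueness, and by Rosestolato (2016), under continuity conditions on the extended derivatives. Di Girolami and Russo (2020) treat the heat equation, and Gess and Konarovskyi (2026) obtain an integral backward equation for linear Gaussian dynamics. We know of no earlier proof of the theorem of [FZ] that works directly in the supremum norm.

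### 1.1. Notation

Fix $T>0$, $\alpha\in(0,1)$ and an orthonormal basis $e_1,\dots,e_d$ of $\mathbb R^d$. Let $\mathcal D$ be the space of càdlàg paths $[-T,0]\to\mathbb R^d$ with the supremum norm, and $\mathcal C$ the subspace of continuous paths. In [FZ] a path $y$ is written as the pair $(y(0),y|_{[-T,0)})$, with an equivalent norm, and our $\mathcal C$ is denoted by $\overset{\curvearrowleft}{\mathcal C}$.

A vector $v\in\mathbb R^d$ is identified with the path $v\mathbf 1_{\{0\}}\in\mathcal D$. The segment of a path $x$ at time $s$ is $x_s=x(s+\cdot)\in\mathcal D$.

For a twice Fréchet differentiable map $\varphi$ between Banach spaces, put
$$\|\varphi\|_2=\sum_{k=0}^2\sup_y\|D^k\varphi(y)\|,\qquad \|\varphi\|_{2,\alpha}=\|\varphi\|_2+\sup_{y\ne y'}\frac{\|D^2\varphi(y)-D^2\varphi(y')\|}{\|y-y'\|^\alpha}.$$
The class $C_b^{2,\alpha}$ is defined by $\|\varphi\|_{2,\alpha}<\infty$. Constants $C$, including those implicit in $O(\cdot)$, depend only on $T,\alpha,\sigma$ and the bounds on the data, unless we say otherwise.

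### 1.2. Main results

Let $Y^{t,y}$ be the segment process of (1.1) started from $y\in\mathcal D$ at time $t$. The precise form of the following statement is Theorem 4.1.

**Theorem.** *If $\Phi$ and $B(t,\cdot)$ are of class $C_b^{2,\alpha}$ on $\mathcal D$, uniformly in $t$, then*
$$u(t,y)=\mathbb E\,\Phi\big(Y^{t,y}(T)\big)\tag{1.2}$$
*is a classical solution of the Kolmogorov equation with terminal condition $\Phi$.*

This is Theorem 5.4 of [FZ] without their Assumption 5.2 (one-jump continuity of the differentials). In Section 5 the same argument gives the equation in Dupire's derivatives along every continuous path.

### 1.3. The idea of the proof

We follow the classical scheme of the Markov property, a Taylor expansion and a sum over a partition [see Da Prato and Zabczyk (1992)], as [FZ] do in $L^p$. The difficulty is the term $\mathbb E\,Q(Z,Z)$, where $Q$ is a second differential and $Z$ is the noise path over a time step $h$.

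Take $d=1$ and $\sigma=1$. In $L^p$ this term is $hQ(\mathbf 1_{\{0\}},\mathbf 1_{\{0\}})+o(h)$. Remark 4.2 of [FZ] observes that the estimate behind this fails in $\mathcal D$. Indeed, the expansion is false for $Q(k,k')=k(0-)k'(0-)$. However, every bounded bilinear form on $\mathcal D$ satisfies
$$\mathbb E\,Q(Z,Z)=\int_0^hQ\big(\mathbf 1_{[-r,0]},\mathbf 1_{[-r,0]}\big)\,dr,$$
because step approximations of $Z$ turn the left side into Riemann sums of the right side.

We never need to compare $\mathbf 1_{[-r,0]}$ with $\mathbf 1_{\{0\}}$. By the Markov property, a derivative of $u(b,\cdot)$ in the direction $\mathbf 1_{[-r,0]}$ is close to the derivative of $u(b-r,\cdot)$ in the direction $\mathbf 1_{\{0\}}$. The latter is what the Kolmogorov equation contains at time $b-r$.

Several ingredients have precedents. Mohammed (1984) computes the weak generator of a delay equation by extending bilinear forms to indicator functions. Derivatives along directions moved by the semigroup appear in the mild Itô formula of Da Prato, Jentzen and Röckner (2019) in Hilbert spaces. The Riemann integrability of a moving indicator in the supremum norm goes back to Graves (1927). Obtaining smooth dependence on initial data from the inverse or implicit function theorem is also classical; see Robbin (1968). No result of [FZ] is used.

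## 2. The stochastic equation

### 2.1. Framework

We take a version of $W$ all of whose paths are continuous.

**Assumption 2.1.** The maps $\Phi:\mathcal D\to\mathbb R$ and $B:[0,T]\times\mathcal D\to\mathbb R^d$ satisfy
$$\|\Phi\|_{2,\alpha}+\sup_t\|B(t,\cdot)\|_{2,\alpha}<\infty .$$
The functions $s\mapsto B(s,y)$ and $s\mapsto B(s,x_s)$ are Lebesgue measurable for every $y\in\mathcal D$ and every càdlàg path $x$ on $[-T,T]$.

The drift in [FZ] likewise takes values in $\mathbb R^d$, written there as $\mathbb R^d\times\{0\}$. The measurability condition only serves to give the integrals in the two equations a meaning.

The shift semigroup, denoted by $e^{rA}$ in [FZ], is
$$(S_ry)(\xi)=y\big((\xi+r)\wedge0\big).$$
Thus $\|S_r\|\le1$, and $S_rv=v\mathbf 1_{[-r,0]}$ for $v\in\mathbb R^d$. On $\operatorname{Dom}(A)=C^1([-T,0];\mathbb R^d)$ put $Ay=\dot y\,\mathbf 1_{[-T,0)}\in\mathcal D$. No condition is imposed on $\dot y(0)$.

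Integrals of $\mathcal D$-valued functions are taken pointwise in $\xi$. The fundamental theorem of calculus gives
$$S_hy-y=\int_0^hS_rAy\,dr,\qquad y\in\operatorname{Dom}(A).\tag{2.1}$$

The mild form of (1.1) is
$$Y^{t,y}(r)=S_{r-t}y+N^{t,y}(r)+Z^t(r),\qquad t\le r\le T,\tag{2.2}$$
where
$$N^{t,y}(r)=\int_t^rS_{r-s}B\big(s,Y^{t,y}(s)\big)\,ds,\qquad Z^t(r)(\xi)=\sigma\big(W((r+\xi)\vee t)-W(t)\big).$$
The path $Z^t(r)$ is a symmetric random element of $\mathcal C$, with norm $\sup_{t\le s\le r}|\sigma(W(s)-W(t))|$. By Brownian scaling,
$$\mathbb E\|Z^t(r)\|^p\le C_p(r-t)^{p/2},\qquad p>0.\tag{2.3}$$

### 2.2. Two identities for the convolution integrals

Fix $0\le a<b\le T$.

**Lemma 2.2.** *Let $\ell\in\mathcal D'$ and let $f:[a,b]\to\mathcal D$ be Bochner integrable. Then $s\mapsto\ell(S_{b-s}f(s))$ is integrable and*
$$\ell\Big(\int_a^bS_{b-s}f(s)\,ds\Big)=\int_a^b\ell\big(S_{b-s}f(s)\big)\,ds.$$

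*Proof.* Step paths are dense in $\mathcal D$ and $\|S_r\|\le1$. By linearity and approximation in $L^1(a,b;\mathcal D)$, we may therefore take $f=z\mathbf 1_J$, with $J$ an interval and $z$ a step path.

For each $\xi$, the function $s\mapsto(S_{b-s}z)(\xi)$ has total variation at most $\operatorname{Var}(z)$. Its Riemann sums of mesh $\delta$ over $J$ are thus within $\delta\operatorname{Var}(z)$ of its integral, uniformly in $\xi$ and in the tags. Hence the Riemann sums of $s\mapsto S_{b-s}z$ converge in $\mathcal D$, and we may apply $\ell$ to them. ∎

**Lemma 2.3.** *Let $Q$ be a bounded bilinear form on $\mathcal D$, and let $Z=Z^a(b)$. Then*
$$q(s)=\sum_{j=1}^dQ\big(S_{b-s}\sigma e_j,\,S_{b-s}\sigma e_j\big)$$
*is Riemann integrable on $[a,b]$, and $\mathbb E\,Q(Z,Z)=\int_a^bq(s)\,ds$.*

*Proof.* Let $\pi$ be a partition $a=s_0<\dots<s_n=b$ of mesh $\delta$, with arbitrary tags $\tau_i\in[s_{i-1},s_i]$. Put
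$$Z_\pi=\sum_{i=1}^nS_{b-\tau_i}\,\sigma\big(W(s_i)-W(s_{i-1})\big).$$
The increments of $W$ are independent and centred, with covariance $(s_i-s_{i-1})I$. Hence
$$\mathbb E\,Q(Z_\pi,Z_\pi)=\sum_{i=1}^nq(\tau_i)(s_i-s_{i-1}).\tag{2.4}$$

Moreover $Z_\pi(\xi)=\sigma(W(s_m)-W(a))$, where $m$ is the number of tags not exceeding $b+\xi$. The point $s_m$ lies within $\delta$ of $(b+\xi)\vee a$. Therefore $\|Z_\pi\|\le\|Z\|$, and $\|Z_\pi-Z\|\to0$ as $\delta\to0$ by uniform continuity of $W$.

By dominated convergence, the Riemann sums (2.4) tend to $\mathbb E\,Q(Z,Z)$ along every sequence of tagged partitions whose mesh tends to zero. This proves both claims. ∎

### 2.3. Existence, differentiability and the Markov property

**Lemma 2.4.** *Under Assumption 2.1, equation (2.2) has a unique solution for every $t$, $y$ and $\omega$, and (1.2) is well defined. Moreover,*
$$\|N^{t,\cdot}(r)\|_{2,\alpha}\le C(r-t),\qquad\|u(t,\cdot)\|_{2,\alpha}\le C,\tag{2.5}$$
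*and*
$$u(s,y)=\mathbb E\,u\big(t,Y^{s,y}(t)\big),\qquad s\le t,\quad y\in\mathcal D.\tag{2.6}$$

*Proof.* Let $E$ be the Banach space of càdlàg paths on $[t-T,T]$. Define $K:E\to E$ and $z\in E$ by
$$K(x)(r)=\int_t^{r\vee t}B(s,x_s)\,ds,\qquad z(r)=y\big((r-t)\wedge0\big)+\sigma\big(W(r\vee t)-W(t)\big).$$
Evaluating (2.2) at each $\xi$ shows that its solutions are exactly the processes $Y^{t,y}(r)=X_r$ with $X=z+K(X)$.

We may differentiate $K$ twice under the integral, because the new integrands are limits of measurable difference quotients and the Taylor remainders are uniform in $s$. This gives $\|K\|_{2,\alpha}\le C$. Likewise, the map $x\mapsto K(x)_r$ has $C^{2,\alpha}_b$ norm at most $C(r-t)$.

Let $L$ be a Lipschitz constant for all the maps $B(s,\cdot)$, and take $\lambda>2L$. In the equivalent norm $\sup_re^{-\lambda r}|x(r)|$, the map $K$ has Lipschitz constant at most $L/\lambda<1/2$. Thus $I-K$ is bijective, and the operators $I-DK(x)$ have uniformly bounded inverses. By the inverse function theorem, $\Gamma=(I-K)^{-1}$ is of class $C^2$, with
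$$D\Gamma=(I-DK\circ\Gamma)^{-1},\qquad D^2\Gamma(k,k')=D\Gamma\,\big[(D^2K\circ\Gamma)(D\Gamma k,D\Gamma k')\big].$$
Both differentials are bounded, so $\Gamma$ and $D\Gamma$ are Lipschitz. Then $D^2\Gamma$ is a product of bounded $\alpha$-Hölder maps, and so is $\alpha$-Hölder. The chain rule gives
$$\|F\circ\Gamma\|_{2,\alpha}\le C\|F\|_{2,\alpha}\qquad\text{for every }F\in C_b^{2,\alpha}\text{ on }E.$$

The unique solution is $X=\Gamma(z)$, and $y\mapsto z$ is an affine isometry. Taking $F(x)=K(x)_r$ gives the first bound in (2.5). Taking $F(x)=\Phi(x_T)$ bounds $y\mapsto\Phi(Y^{t,y}(T))$ in $C_b^{2,\alpha}$, uniformly in $\omega$. This map and its differentials depend continuously on the path of $W$, which lies in the separable space $C([0,T];\mathbb R^d)$. We may therefore take expectations and differentiate under them, which gives the second bound.

Finally, uniqueness gives $Y^{s,y}(T)=Y^{t,\eta}(T)$ with $\eta=Y^{s,y}(t)$. Here $\eta$ is a continuous function of $W(\cdot\wedge t)$, since the Picard iterates up to time $t$ involve no later noise. Also, $Y^{t,\eta}(T)$ is a continuous function of $\eta$ and $W(\cdot\vee t)-W(t)$. These two parts of $W$ are independent, so Fubini's theorem gives (2.6). ∎

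## 3. The Kolmogorov equation

The equation, in integral form, is
$$u(t,y)-\Phi(y)=\int_t^T\Big[Du(s,y)\big(Ay+B(s,y)\big)+\frac12\sum_{j=1}^dD^2u(s,y)(\sigma e_j,\sigma e_j)\Big]\,ds.\tag{3.1}$$
When $\sigma e_j=\sigma_je_j$, as in [FZ], the sum equals $\sum_j\sigma_j^2D^2u(s,y)(e_j,e_j)$.

**Definition 3.1.** A function $u:[0,T]\times\mathcal D\to\mathbb R$ is a *classical solution* if:

1. $\sup_t\|u(t,\cdot)\|_{2,\alpha}<\infty$, and $u$ is continuous on $[0,T]\times\mathcal C$;
2. for every $y\in\operatorname{Dom}(A)$, both terms of the integrand in (3.1) are measurable in $s$, the identity holds for all $t\in[0,T]$, and $u(\cdot,y)$ is Lipschitz.

This is Definition 3.1 of [FZ], except that they also ask for the differentials to be jointly measurable in $(t,y)$, without naming a $\sigma$-field. That clause plays no part in the proof of (3.1). We verify it in the Appendix.

The next lemma is the only information on the time dependence of $Du$ and $D^2u$ that we need.

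**Lemma 3.2.** *Under Assumption 2.1, the function (1.2) satisfies*
$$\big\|u(s,\cdot)-u(t,S_{t-s}\,\cdot)\big\|_2\le C(t-s)^{\alpha/2},\qquad0\le s\le t\le T.$$

*Proof.* Write $\varphi=u(t,\cdot)$, $h=t-s$, and $Y=Y^{s,y}(t)=S_hy+N+Z$. Differentiating in $y$ gives
$$D(\varphi\circ Y)=D\varphi(Y)(S_h+DN),$$
$$D^2(\varphi\circ Y)=D^2\varphi(Y)(S_h+DN,\,S_h+DN)+D\varphi(Y)D^2N.$$
By (2.5), deleting $DN$ and $D^2N$ changes these expressions by $O(h)$. The maps $\varphi$, $D\varphi$ and $D^2\varphi$ are $\alpha$-Hölder, so replacing their argument $Y$ by $S_hy$ costs at most $C(h+\|Z\|)^\alpha$. Hence
$$\|\varphi\circ Y-\varphi\circ S_h\|_2\le C(h+\|Z\|)^\alpha .$$
Take expectations and use (2.6) and (2.3). ∎

## 4. Solution in $\mathcal C$

**Theorem 4.1.** *Under Assumption 2.1, the function $u(t,y)=\mathbb E\,\Phi(Y^{t,y}(T))$ is a classical solution of (3.1).*

*Proof.* **Step 1: regularity.** The bound on $\|u(t,\cdot)\|_{2,\alpha}$ is part of (2.5). By Lemma 3.2,
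$$|u(s,y)-u(t,y)|\le C\big((t-s)^{\alpha/2}+\|S_{t-s}y-y\|\big),\qquad s\le t.$$
For $y\in\mathcal C$, the right side tends to zero with $t-s$. Since $u$ is Lipschitz in $y$ uniformly in $t$, it is continuous on $[0,T]\times\mathcal C$.

**Step 2: expansion over one time step.** Fix $y\in\operatorname{Dom}(A)$. Constants may now depend on $\|Ay\|$. For $0\le a<b\le T$, put
$$h=b-a,\quad\ell=Du(b,y),\quad Q=D^2u(b,y),\quad Z=Z^a(b),\quad f(s)=Ay+B(s,y).$$
By (2.1) and (2.2),
$$Y^{a,y}(b)=y+V+Z,\qquad V=\int_a^bS_{b-s}\big[Ay+B(s,Y^{a,y}(s))\big]\,ds,$$
and $\|Y^{a,y}(s)-y\|\le Ch+\|Z\|$ for $s\in[a,b]$. Since $B$ is bounded and Lipschitz in the path,
$$\|V\|\le Ch,\qquad\Big\|V-\int_a^bS_{b-s}f(s)\,ds\Big\|\le Ch(h+\|Z\|).\tag{4.1}$$
Taylor's formula now gives
$$u(b,y+V+Z)-u(b,y)=\ell\Big(\int_a^bS_{b-s}f(s)\,ds\Big)+\ell(Z)+\tfrac12Q(Z,Z)+R,$$
where
$$|R|\le Ch(h+\|Z\|)+C(h+\|Z\|)^{2+\alpha}.$$

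Take expectations. We have $\mathbb E\,\ell(Z)=0$ by symmetry, and $\mathbb E|R|\le Ch^{1+\alpha/2}$ by (2.3). Using (2.6) and Lemmas 2.2 and 2.3, we obtain
$$u(a,y)-u(b,y)=\int_a^bg(s)\,ds+O(h^{1+\alpha/2}),\tag{4.2}$$
where
$$g(s)=\ell\big(S_{b-s}f(s)\big)+\frac12\sum_{j=1}^dQ\big(S_{b-s}\sigma e_j,\,S_{b-s}\sigma e_j\big).\tag{4.3}$$
The same lemmas show that both terms of $g$ are measurable.

**Step 3: identification of the integrand.** Let $s\in[a,b]$. By Lemma 3.2, the first two differentials of $u(s,\cdot)$ at $y$ are within $Ch^{\alpha/2}$ of those of $u(b,S_{b-s}\,\cdot)$. Since $\|S_{b-s}y-y\|\le Ch$, it follows from (2.5) that, for every $k\in\mathcal D$,
$$\big|Du(s,y)k-\ell(S_{b-s}k)\big|\le Ch^{\alpha/2}\|k\|,$$
$$\big|D^2u(s,y)(k,k)-Q(S_{b-s}k,S_{b-s}k)\big|\le Ch^{\alpha/2}\|k\|^2.$$
Let $G(s)$ be the integrand in (3.1). Take $k=f(s)$ in the first estimate and $k=\sigma e_j$ in the second. Then each of the two terms of $G$ is within $Ch^{\alpha/2}$ of the corresponding term of $g$ on $[a,b]$.

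**Step 4: summation.** Divide $[t,T]$ into $n$ equal intervals, and apply Steps 2 and 3 to each. By Step 3, both terms of $G$ are uniform limits of measurable functions as $n\to\infty$, so they are measurable. Summing (4.2) over the intervals gives
$$\Big|u(t,y)-u(T,y)-\int_t^TG(s)\,ds\Big|\le Cn^{-\alpha/2}.$$
Since $u(T,\cdot)=\Phi$, letting $n\to\infty$ proves (3.1). Finally, $G$ is bounded, so $u(\cdot,y)$ is Lipschitz. ∎

## 5. Comparison with path-dependent calculus

Extend a path $\gamma$ on $[0,T]$ by the value $\gamma(0)$ on $[-T,0]$, and put $\nu_t(\gamma)=u(t,\gamma_t)$. For $t>0$, moving the value of $\gamma$ at time $t$ by $v$ changes $\gamma_t$ into $\gamma_t+v$. Holding $\gamma$ constant on $[t,t+h]$ produces the segment $S_h\gamma_t$ at time $t+h$.

Dupire's vertical derivatives of $\nu$ are therefore $Du(t,\gamma_t)e_i$ and $D^2u(t,\gamma_t)(e_i,e_j)$. His horizontal derivative is
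$$\mathscr D_t\nu(\gamma)=\lim_{h\downarrow0}\frac{u(t+h,S_h\gamma_t)-u(t,\gamma_t)}h .$$
Put
$$H(s,y)=Du(s,y)B(s,y)+\frac12\sum_{j=1}^dD^2u(s,y)(\sigma e_j,\sigma e_j).$$

**Theorem 5.1.** *Let Assumption 2.1 hold and let $\gamma$ be continuous. For almost every $t$, the horizontal derivative exists and*
$$\mathscr D_t\nu(\gamma)+H(t,\gamma_t)=0.$$

Theorem 7.2 of [FZ] is the case $\gamma\in C^1$ with $\gamma'(0)=0$.

*Proof.* Repeat Step 2 with $y=\gamma_a$, but expand at $S_hy$. Thus $\ell$ and $Q$ are now the differentials of $u(b,\cdot)$ at $S_hy$, while
$$V=N^{a,y}(b),\qquad f(s)=B(s,S_{s-a}y).$$
The function $f$ is measurable, because $S_{s-a}y$ is the segment of the stopped path. The bounds (4.1) hold because $\|Y^{a,y}(s)-S_{s-a}y\|\le Ch+\|Z\|$. The operator $A$ no longer appears, so the constants do not depend on $y$. With $g$ defined by (4.3), we obtain
$$u(a,\gamma_a)-u(a+h,S_h\gamma_a)=\int_a^{a+h}g(s)\,ds+O(h^{1+\alpha/2}).\tag{5.1}$$

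Lemma 3.2, applied at the point $S_{s-a}y$, gives $g(s)=H(s,S_{s-a}y)+O(h^{\alpha/2})$. Let $w$ be the modulus of continuity of $\gamma$. Then $\|S_{s-a}y-\gamma_s\|\le w(h)$, and $H(s,\cdot)$ is $\alpha$-Hölder uniformly in $s$. Hence
$$|g(s)-H(s,\gamma_s)|\le C\big(h^{\alpha/2}+w(h)^\alpha\big).$$
As in Step 4, the bounded function $s\mapsto H(s,\gamma_s)$ is therefore measurable. At each of its Lebesgue points $a$, divide (5.1) by $h$ and let $h\downarrow0$. ∎

## Appendix: Joint measurability

Nothing above depends on this appendix. We check that $Du(t,y)k$ and $D^2u(t,y)(k,k')$ are measurable in $(t,y)$ for fixed $k,k'\in\mathcal D$. They are limits of difference quotients, so it is enough to consider $u$.

Suppose first that $B$ and $\Phi$ are measurable when $\mathcal D$ carries its usual $\sigma$-field, generated by the evaluations. Then the Picard iterates of $X=z+K(X)$ are jointly measurable in $(t,y,\omega)$. By Fubini's theorem, $u$ is measurable in the same sense.

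Under Assumption 2.1 alone, $u$ is still Borel measurable for the norm topology. For this we use a theorem of Hájek (1998): *a real function on $c_0$ with uniformly continuous Fréchet differential maps weakly Cauchy sequences to convergent sequences.*

Let $\varphi\in C_b^{2,\alpha}(\mathcal D,\mathbb R)$, let $y$ be a step path, and let $(r_n)$ be a monotone sequence in $[0,T]$. The formula
$$Pc=\sum_nc_n(S_{r_{n+1}}y-S_{r_n}y)$$
defines an operator $P:c_0\to\mathcal D$ of norm at most $\operatorname{Var}(y)$. Apply Hájek's theorem to $c\mapsto\varphi(S_{r_1}y+Pc)$ and the weakly Cauchy sequence of vectors $(1,\dots,1,0,0,\dots)$. It follows that $\varphi(S_{r_n}y)$ converges. So $r\mapsto\varphi(S_ry)$ has one-sided limits everywhere, and by uniform approximation this holds for all $y\in\mathcal D$. By Lemma 3.2, $u(\cdot,y)$ is a uniform limit of functions that are piecewise of this form, so it too has one-sided limits.

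Put $u(T+,y)=u(T,y)$. The function $u(t+,y)$ is jointly Borel, since it is the pointwise limit of the functions obtained by moving $t$ to the next point of finer and finer grids. The difference $j(t,y)=u(t,y)-u(t+,y)$ is Lipschitz in $y$, uniformly in $t$. For fixed $y$ and $\varepsilon>0$, only finitely many $t$ satisfy $|j(t,y)|\ge\varepsilon/2$. The sets $\{j\ge\varepsilon\}$ and $\{j\le-\varepsilon\}$ are therefore closed. Hence $j$ and $u$ are Borel.
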